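\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\ind}{\operatorname{ind}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Critical ambient surgery]{Legendrian contact homology after a critical ambient surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An ambient surgery on a $k$-sphere $S$ in an $n$-dimensional Legendrian submanifold $L$ produces a new Legendrian submanifold $L_S$. For $k<n-1$, Dimitroglou Rizell identified the Chekanov--Eliashberg algebra of $L_S$ with an algebra of $L$ twisted by $S$. We prove this formula in the remaining case $k=n-1$ for every $n\ge2$, both in contactisations and in closed contact manifolds satisfying the usual index condition. Once the surgery disc has been shrunk, the isomorphism is the identity on the old Reeb chords. For $n=1$ we give a surgery for which the formula fails in every position of $L$.
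\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $L$ be a closed Legendrian submanifold of a contact manifold $(Y,\lambda)$ of dimension $2n+1$. We write $\Q(L)$ for its set of Reeb chords and $\ell(a)=\int_a\lambda$ for the action of a chord. The Chekanov--Eliashberg algebra \cite{Ch,EGH} is the free algebra $\A(L)=\ZZ_2\langle\Q(L)\rangle$, made into a differential graded algebra (DGA) by counting pseudo-holomorphic discs in $\RR\times Y$ with boundary on $\RR\times L$ and one positive puncture. We work with the contact manifolds of Section \ref{sec:ass}, for which this theory is established. The discs are hard to find when $n\ge2$, so one wants formulas that follow the algebra through geometric operations.

One such operation is the Legendrian ambient surgery of Dimitroglou Rizell \cite{DR}. It starts from a framed $k$-sphere $S\subset L$ bounding a suitable isotropic disc $D_S$. It yields a Legendrian $L_S$ with one new short chord $c_S$, and an exact Lagrangian cobordism $V_S$ from $L$ to $L_S$ with a single handle. In the \emph{subcritical} case $k<n-1$, the main theorem \cite[Theorem 1.6]{DR} gives a tame isomorphism from $\A(L_S)$ to
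\[\A(L;S)=\ZZ_2\langle\Q(L)\cup\{s\}\rangle,\]
with a differential in which the letter $s$ records where discs on $L$ meet $S$. The corresponding statement in the \emph{critical} case $k=n-1$ is left open there.

\subsection{Results}
We show that the critical formula holds precisely when $n\ge2$. From now on $k=n-1$.

\subsubsection{The algebra twisted by a hypersurface}
We recall the set-up of \cite[Section 7]{DR}. Co-orient $S$. A disc $u$ with negative punctures at $b_1,\dots,b_m$ has $m+1$ boundary arcs. Let $w_0,\dots,w_m\in\ZZ$ be their intersection numbers with $\RR\times S$. Put $|s|=0$, $\partial_Ss=0$, and
\begin{equation}\label{eq:twist}
\partial_Sa=\sum_u s^{w_0}b_1s^{w_1}\cdots b_ms^{w_m},
\end{equation}
summing over the discs of index one with positive puncture at $a$, up to translation. The exponents can be negative, so this is a differential on the algebra $\widetilde\A(L;S)$ obtained by inverting $s$. The same sum over the discs of index zero on $V_S$, with the core of the handle in place of $\RR\times S$, defines a DGA morphism
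\[\Psi\colon\A(L_S)\to\widetilde\A(L;S).\]

By \cite[Proposition 7.2 and Remark 7.3]{DR}, the map $\Psi$ is injective and becomes bijective when $c_S$ is inverted. Inverting $c_S$ loses information, such as all augmentations that vanish on $c_S$. As observed there, the full formula would follow if the negative powers of $s$ could be excluded. This can only be hoped for in a suitable position, since dragging $S$ across an endpoint of a chord $b$ substitutes $s^{\pm1}b$ or $bs^{\pm1}$ for $b$.

\subsubsection{The surgery formula}
In Section \ref{sec:thin} we shrink the surgery disc. For each small $\epsilon$ of the form $2^{-j}$ this gives a pair $(L_\epsilon,D_\epsilon)$ contact isotopic to $(L,D_S)$, with co-oriented sphere $S_\epsilon=\partial D_\epsilon$. Its elementary cobordism $V_\epsilon$ goes from $L_\epsilon$ to a Legendrian $L^+_\epsilon$ which is Legendrian isotopic to $L_S$. As $\epsilon\to0$, both ends converge to an immersed Legendrian $L_0$ with one double point. Below any given action, their chords are eventually those of $L_0$, together with $c_S$ in the case of $L^+_\epsilon$.

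A superscript $E$ denotes the subalgebra in which only the chords of action at most $E$ are used.

\begin{thm}\label{thm:main}
Let $n\ge2$. There is a cylindrical almost complex structure such that the following holds for every $E>0$ and all sufficiently small $\epsilon$.
\begin{enumerate}
\item No negative power of $s$ occurs in $\partial_Sa$ when $\ell(a)\le E$. Thus $\A^E(L_\epsilon;S_\epsilon)$ is a DGA.
\item The map $\Psi$ of $V_\epsilon$ satisfies $\Psi(c_S)=s$, and $\Psi(a)=a$ for all other chords of action at most $E$. It is therefore a tame isomorphism
\[(\A^E(L^+_\epsilon),\partial)\xrightarrow{\ \cong\ }(\A^E(L_\epsilon;S_\epsilon),\partial_S).\]
\item If $n\ge3$, then (1) involves no cancellation: every disc in \eqref{eq:twist} with $\ell(a)\le E$ has $w_0,\dots,w_m\ge0$.
\end{enumerate}
If $Y$ is a contactisation, these statements hold for the whole algebras.
\end{thm}

In a closed contact manifold there may be infinitely many chords, and the size of $\epsilon$ depends on $E$. The subcritical argument uses an action bound in the same way \cite[Section 5.1.1]{DR}. We can nevertheless recover the whole algebra.

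\begin{thm}\label{thm:limit}
Let $n\ge2$. For each $a\in\Q(L_0)$, the element $\partial_Sa$ computed on $L_\epsilon$ is independent of $\epsilon$ once $\epsilon$ is small. The resulting DGA $(\ZZ_2\langle\Q(L_0)\cup\{s\}\rangle,\partial_S)$ is quasi-isomorphic to $(\A(L_S),\partial)$.
\end{thm}

The ordinary cobordism map $\Phi_{V_\epsilon}$ is obtained from $\Psi$ by setting $s=1$. Theorem \ref{thm:main} thus has the following consequence, which sharpens the critical case of \cite[Theorem 1.1]{DR} and supplies the case missing from \cite[Corollary 1.2]{DR}.

\begin{cor}
Let $n\ge2$, let $Y$ be a contactisation, and let $\epsilon$ be small. Then $\Phi_{V_\epsilon}$ sends $c_S$ to $1$ and fixes every other chord. The set of $\ZZ_2$-valued augmentations of $\A(L^+_\epsilon)$ is the disjoint union of those of $\A(L_\epsilon)$ and those of $\A(L_\epsilon;S_\epsilon)/\langle s\rangle$.
\end{cor}

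\subsubsection{The case of Legendrian links}
The assumption $n\ge2$ cannot be removed, even if one allows any position of $L$ and asks only for an abstract homotopy equivalence.

\begin{thm}\label{thm:knots}
Let $L\subset\RR^3$ be the Hopf link of Section \ref{sec:ex}, from which the trefoil $L_S$ arises by an ambient surgery. There is no pair $(L',S')$ contact isotopic to $(L,S)$ such that $\partial_{S'}$ preserves $\A(L';S')$ and makes it homotopy equivalent to $\A(L_S)$.
\end{thm}

\subsubsection{The method, and related results}
We prove that a thin handle bounds no rigid discs except the obvious ones. As $\epsilon\to0$, discs on $V_\epsilon$ degenerate to discs on $\RR\times L_0$ with corners at the double point. A corner contributes $1-n/2$ to the index. A passage through the handle contributes $\pm(1-n/2)$, according to its direction. For $n\ge2$ the index therefore cannot increase in the limit. But the limit discs can be translated, so they have positive index. The main work is the compactness argument, since the boundary condition degenerates. No gluing at the double point is needed.

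\begin{rmk}
The closest earlier result is due to Lowell \cite{Lo}. For a critical surgery in a one-jet space he shows that, after a pinching isotopy creating auxiliary chords, $\A(L)$ is obtained from $\A(L_S)$ by adjoining one generator with differential $1+d$, where $d$ is a chord. That statement does not concern $\partial_S$ or $\Psi$, and its proof uses gradient flow trees. For surfaces in one-jet spaces, Rutherford and Sullivan \cite{RS} use the cellular DGA to compare specialisations of the algebras of the four resolutions of a double point. Strako\v{s} \cite{St} compares the discs on the two resolutions by a short chord in a contactisation. Handles at contractible chords are also used in \cite[Section 8]{CDGG}. For links in $\RR^3$ the cobordism map, with its correction terms, is computed in \cite{EHK,CN}.
\end{rmk}

\begin{rmk}
The difference of $n-2$ between the two ways of passing through a Lagrangian surgery neck goes back to Fukaya, Oh, Ohta and Ono \cite{FOOO}. It underlies the surgery formulas for immersed Lagrangians in \cite{DET,PW}. Our rescaling procedure is adapted from the soft rescaling of Hofer, Wysocki and Zehnder \cite{HWZ}.
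\end{rmk}

\section{An example: the Hopf link and the trefoil}\label{sec:ex}

The standard diagram of the right-handed trefoil of maximal Thurston--Bennequin number has chords $a_1,a_2$ of degree one and $b_1,b_2,b_3$ of degree zero, with
\[\partial a_1=1+b_1+b_3+b_1b_2b_3,\qquad \partial a_2=1+b_1+b_3+b_3b_2b_1.\]
The chord $b_2$ is contractible \cite{EHK}. Resolving it exhibits the trefoil as $L_S$, where $L$ is a Hopf link and $S$ has one point on each component. We grade $L$ as induced by the cobordism. Its diagram gives
\begin{equation}\label{eq:hopf}
\partial_Sa_1=1+s^{-1}+b_1sb_3,\qquad \partial_Sa_2=1+s^{-1}+b_3sb_1.
\end{equation}
To see that no isotopy helps, we use a symmetry which the algebra of a link has and that of the trefoil lacks. Let $\KK$ be the algebraic closure of $\ZZ_2$.

\begin{lem}\label{lem:grading}
Every $\ZZ$-grading of the $\KK$-algebra
\[R=\KK[b_1,b_2,b_3]/(1+b_1+b_3+b_1b_2b_3)\]
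is concentrated in degree zero.
\end{lem}

\begin{proof}
The relation is irreducible, so $R$ is a domain. We use its well-known cluster presentation, cf.~\cite{GSW}. The generators are
\[(x_1,\dots,x_5)=(b_1,\ 1+b_1b_2,\ b_2,\ 1+b_2b_3,\ b_3),\]
and the relations are $x_{l-1}x_{l+1}=1+x_l$ for $l\in\ZZ/5$. The quotient $R/(x_3)$ is a polynomial ring in one variable. By cyclic symmetry so is each $R/(x_l)$.

Suppose that five non-zero polynomials in one variable satisfy these relations. Then $\deg x_{l-1}+\deg x_{l+1}=\deg x_l$, and summing over $l$ shows that all are constant. Hence the curves $\{x_l=0\}$ are the only affine lines in $\operatorname{Spec}R$.

A grading gives an action of $\KK^*$, which must permute these five lines. As $\KK^*$ is divisible, it preserves each of them, so the ideals $(x_l)$ are homogeneous. In a $\ZZ$-graded domain, every factor of a non-zero homogeneous element is homogeneous. Thus each $x_l$ is homogeneous, and so is $1+x_l=x_{l-1}x_{l+1}$. This forces $x_l$ to have degree zero.
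\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:knots}]
Suppose that $(L',S')$ exists, and put $\mathcal B=\A(L';S')\otimes\KK$. Number the two components. Give a chord from component $p$ to component $q$ the weight $q-p$, and give $s$ the weight $0$. The differential preserves weights. So $\kappa\in\KK^*$ acts on the $\KK$-valued augmentations of $\mathcal B$, and we write this as $\varepsilon\mapsto\varepsilon^\kappa$.

The abelianisation of $H_0(\mathcal B)$ is isomorphic to $R$ and is graded by weight. By Lemma \ref{lem:grading}, $\varepsilon$ and $\varepsilon^\kappa$ agree on $H_0(\mathcal B)$. Two augmentations of the trefoil algebra above that agree on $H_0$ are equal. By the assumed homotopy equivalence, $\varepsilon$ and $\varepsilon^\kappa$ are therefore homotopic.

Fix $\beta\in\KK\setminus\{0,1\}$. A homotopy of augmentations vanishes on $s$ for degree reasons, so the same conclusion holds for $\mathcal B/\langle s-\beta\rangle$. This quotient is the algebra of $L'$ with coefficients in a rank one local system. By invariance \cite{EES}, it is homotopy equivalent to \eqref{eq:hopf} with $s=\beta$. The maps in the invariance proof are built from discs, so they preserve weights.

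The latter algebra has no generators of degree $-1$, so its homotopic augmentations are equal. It has augmentations with $\varepsilon(b_1)\varepsilon(b_3)=\beta^{-1}+\beta^{-2}\neq0$. Since $b_1$ has weight $\pm1$, these are not fixed by $\KK^*$. This is a contradiction.
\end{proof}

\section{Background}

\subsection{Assumptions on the contact manifold}\label{sec:ass}
Following \cite[Section 3.1]{DR}, we assume that $\xi=\ker\lambda$ has $c_1(\xi)=0$ and that one of the following holds.
\begin{enumerate}
\item $Y$ is closed and its periodic Reeb orbits are non-degenerate. For each contractible orbit $\gamma$, the expected dimension $|\gamma|=\operatorname{CZ}(\gamma)+n-2$ of planes asymptotic to $\gamma$ is at least two.
\item $Y=P\times\RR$ is the contactisation of an exact symplectic manifold with finite geometry at infinity.
\end{enumerate}
In case (2), our cylindrical almost complex structures are lifted from $P$ outside a compact subset of $Y$. As usual, monotonicity then confines discs of bounded energy, with boundary over a fixed compact set, to $\RR\times K$ for a compact $K\subset Y$. Gradings are taken modulo the Maslov number of the cobordism. For the rest of the paper $n\ge2$.

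\subsection{Discs and their index}
A \emph{disc} on an exact Lagrangian cobordism $V$ is a $J$-holomorphic map $u=(t,v)$ from a punctured disc to $\RR\times Y$ with boundary on $V$. It has one positive boundary puncture, at a chord $a$, and negative boundary punctures at chords $b_l$. Interior negative punctures, at contractible orbits $\gamma_l$, are allowed only where we say so. Area is measured with $dt\wedge\lambda+d\lambda$.

Fix a trivialisation of $\det_\CC\xi$. A Lagrangian plane in $T(\RR\times Y)=\CC\oplus\xi$ then has a phase $\det^2\in S^1$. For a path in $V$, let $\mu\in\RR$ be the total change in the argument of this phase, divided by $2\pi$. The usual formula for the expected dimension can be written as
\begin{equation}\label{eq:index}
\ind(u)=\iota(a)-\sum\iota(b_l)-\sum|\gamma_l|+\mu(\partial u).
\end{equation}
Here $\iota(c)\in\RR$ is the degree of $c$ with the contribution of its capping path removed. It depends only on the geometry near $c$.

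\subsection{Standard results}\label{sec:standard}
We use the following facts.

\emph{Monotonicity} \cite[Propositions 4.3.1 and 4.7.2]{Si}. Consider a non-constant curve which is proper in a small ball of radius $r$, passes through its centre, and has boundary on a fixed embedded Lagrangian. Its area in the ball is at least a constant times $r^2$.

\emph{Asymptotics} \cite{Ho,BEHWZ,Ab}. Consider a finite energy curve with boundary on the cylinder over an embedded Legendrian, all chords and orbits being non-degenerate. Each puncture is removable, or the curve converges exponentially to a chord or an orbit there. The $d\lambda$-area of a non-constant finite energy plane is the period of an orbit.

\emph{Cobordism maps} \cite{Ek}, \cite[Section 3.2]{DR}. For regular $J$, the discs of index zero on $V$ define a DGA morphism $\Phi_V$. Its homotopy class is invariant under compactly supported Hamiltonian isotopies, and concatenation corresponds to composition. The numbers $w_l$ are locally constant on moduli spaces and additive under breaking, so $\Psi$ is a DGA morphism as well \cite[Section 7]{DR}.

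\section{Thin surgeries}\label{sec:thin}

\subsection{Nodal Legendrians}
Give $J^1\RR^n$ the form $dz-y\cdot dx$, and write $\zeta=x+iy\in\CC^n$. We call
\[\Pi_\pm=\{y=\pm x,\ z=\pm|x|^2/2\}\]
the \emph{upper} and the \emph{lower sheet}.

\begin{defn}
A \emph{nodal Legendrian} is a closed immersed Legendrian $L_0\subset Y$ with a single double point $o$, together with a chart at $o$ in which $\lambda=dz-y\cdot dx$ and $L_0=\Pi_+\cup\Pi_-$. We fix an open ball $N$ centred at $o$ whose closure lies in the chart. We call $L_0$ \emph{generic} if:
\begin{itemize}
\item[(G1)] its Reeb chords are non-degenerate;
\item[(G2)] each Reeb trajectory $\RR\to Y$ lies on $L_0$ for at most two values of time, and for only one if it passes through $o$.
\end{itemize}
\end{defn}

A generic $L_0$ has finitely many chords below any action. They are disjoint from each other, from $o$, and from the periodic orbits. We take the trivialisation of $\det_\CC\xi$ to be the standard one over $N$.

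\subsection{The model of the handle}
A function $G(x,t)$ generates the Lagrangian
\[\{y=\partial_xG,\ z=G+\partial_tG\}\subset\RR\times J^1\RR^n,\]
on which $e^t\lambda=d(e^t\partial_tG)$. Choose functions as follows.
\begin{itemize}
\item $g\colon[0,\infty)\to[0,\infty)$ is smooth with $g'>0$ on $(0,\infty)$. It satisfies $g(q)=q^{3/2}$ for $q\le3$ and $g(q)=(q+1)/2$ for large $q$.
\item $\rho\colon[0,\infty)\to[0,2]$ is smooth, with $\rho(0)=2$, $-1<\rho'\le0$, and $\rho=0$ on $[3,\infty)$.
\item $\sigma\colon\RR\to[0,1]$ is smooth, equals $0$ for $t\le-1$ and $1$ for $t\ge1$, and has $\sigma'>0$ in between.
\end{itemize}
Put $q(x,t)=|x|^2-1+\sigma(t)\rho(|x|^2)$ and
\[G_\epsilon(x,t)=\epsilon^2g\big(q(x/\epsilon,t/\epsilon)\big),\]
defined where the argument of $g$ is non-negative. Zero is a regular value of $q$, so the Lagrangians generated by $\pm G_\epsilon$ join smoothly along a cusp edge $C_\epsilon\cong\RR^n$. They are otherwise disjoint, since $G_\epsilon+\partial_tG_\epsilon>0$ off the edge. Where $|x|/\epsilon$ is large they agree with $\RR\times\Pi_\pm$, and we call them the upper and lower sheets as well.

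Inserting this model in $\RR\times L_0$ gives an embedded exact cobordism $V_\epsilon$. We denote its negative end by $L_\epsilon$ and its positive end by $L^+_\epsilon$. Up to the choice of constants, it is the elementary cobordism of \cite[Section 4]{DR} for the disc $D_\epsilon=\{|x|\le\epsilon,\ y=0,\ z=0\}$, and $C_\epsilon$ is its core. We co-orient $C_\epsilon$ and $S_\epsilon=\partial D_\epsilon$ from the upper to the lower sheet. The only chord of either end that is contained in $N$ is the chord $c_S$ of $L_\epsilon^+$ over $x=0$. It has action $2\epsilon^2$.

Let $G^+_\epsilon(x)$ be the value of $G_\epsilon$ for $t\ge\epsilon$. The functions
\begin{equation}\label{eq:U}
\pm\big((1-\sigma(t/\epsilon))\,G^+_{\epsilon/2}+\sigma(t/\epsilon)\,G^+_\epsilon\big)
\end{equation}
define in the same way a concordance $U_\epsilon$ from $L^+_{\epsilon/2}$ to $L^+_\epsilon$. It is embedded, because its generating function $G$ satisfies:
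\begin{equation}\label{eq:emb}
\partial_xG\ \text{is a positive multiple of }x,\qquad (G+\partial_tG)|_{x=0}>0.
\end{equation}

We call $V_\epsilon$, $U_\epsilon$, $\RR\times L_\epsilon$ and $\RR\times L^+_\epsilon$ the \emph{thin cobordisms of width $\epsilon$}. There is a closed ball $N_\epsilon$ about $o$, of radius $O(\epsilon)$, such that each of them has the following properties.
\begin{itemize}
\item[(V1)] It equals $\RR\times L_0$ outside $\RR\times N_\epsilon$.
\item[(V2)] On it $e^t\lambda=df$, where $f=O(\epsilon)$ is supported in $[-\epsilon,\epsilon]\times N_\epsilon$.
\item[(V3)] Over $N$ it satisfies $y=\beta x$, for a smooth real function $\beta$ which is positive on the upper sheet and negative on the lower sheet.
\end{itemize}

\begin{lem}\label{lem:chords}
Let $L_0$ be generic and $E>0$. For small $\epsilon$, the chords of $L_\epsilon$ of action at most $2E$ are those of $L_0$, and they avoid $N_\epsilon$. The same holds for $L^+_\epsilon$ apart from $c_S$.
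\end{lem}

\begin{proof}
Otherwise there are Reeb segments of length at most $2E$, with $\epsilon\to0$, that meet $N_\epsilon$, leave $N$, and have both ends on $L_0\cup N_\epsilon$. A limit of these contradicts (G2).
\end{proof}

\subsection{Shrinking the surgery disc}

\begin{prop}\label{prop:normal}
For every critical ambient surgery there is a generic nodal Legendrian $L_0$ such that, for all small $\epsilon$, the pair $(L_\epsilon,D_\epsilon)$ is contact isotopic to $(L,D_S)$ and $L_\epsilon^+$ is Legendrian isotopic to $L_S$.
\end{prop}

\begin{proof}
The surgery is performed in a chart with $\lambda=dz-y\cdot dx$ and $D_S=\{|x|\le1,\ y=0,\ z=0\}$. There $L$ has the front $z=\pm F_1(|x|^2)$ with $F_1(r)=(r-1)^{3/2}$; see \cite[Section 4.4.1]{DR}. For some $\eta\in(0,1/2)$ the chart contains
\[B=\{|x|^2\le1+\eta,\ |y|\le5\sqrt\eta,\ |z|\le\eta^{3/2}\}.\]
All profiles $F$ below agree with $F_1$ near $r=1+\eta$. If $0\le F'<2\sqrt\eta$, the Legendrian with front $\pm F(|x|^2)$ lies in $B$.

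Take $\kappa>0$ with $\kappa\sup g'<2\sqrt\eta$. Choose a profile $F_0$ with $0<F_0'<2\sqrt\eta$ and $F_0(r)=\kappa r/2$ near $r=0$. It defines a nodal Legendrian $L_0$, with coordinates $(\sqrt\kappa\,x,y/\sqrt\kappa,z)$ at the double point. The profiles of $L_\epsilon$ and $L^+_\epsilon$ obey the same bound on $F'$.

Write the profiles of $L$ and $L_\epsilon$ in the form $r=R(F^{2/3})$. In both cases $R$ is smooth and positive on $[0,\eta]$, and the bound reads $R'(u)>\frac34\sqrt{u/\eta}$. These conditions are convex. Linear interpolation of $R$ is thus a Legendrian isotopy inside $B$. It is induced by a radial isotopy of $\RR^n$, whose lift to $J^1\RR^n$ preserves the zero section. Cutting off the contact Hamiltonian of this lift gives an isotopy of $Y$ that takes $(L,D_S)$ to $(L_\epsilon,D_\epsilon)$.

Both $L_\epsilon^+$ and $L_S$, the latter with a small surgery parameter, are given in the convex set $B$ by positive profiles. Linear interpolation of $F$ is a Legendrian isotopy between them.

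Finally, move everything by a small contact isotopy whose Hamiltonian is independent of $z$ near $\overline N$. This preserves $\lambda$ on $N$, so it carries the chart and the models along. Since $\zeta$ is injective on $\Pi_+\cup\Pi_-$, such Hamiltonians perturb $L_0$ independently near any finite set of its points, and they move $o$ freely. The usual general position argument therefore gives (G1) and (G2).
\end{proof}

We fix such an $L_0$ from now on.

\section{Discs with corners}

Let $\mathcal J$ be the space of cylindrical almost complex structures for which $\zeta$ is holomorphic on $\RR\times N$. Put $h=z-x\cdot y/2$. On $N$ we have
\begin{equation}\label{eq:h}
\lambda=dh+\tfrac12(x\cdot dy-y\cdot dx),
\end{equation}
and $\zeta_0=t-|\zeta|^2/4+ih$ is holomorphic. In the coordinates $(\zeta,\zeta_0)$ the sheets $\RR\times\Pi_\pm$ are the linear spaces $e^{\pm i\pi/4}\RR^n\times\RR$. We write $\HH$ for the closed upper half-plane.

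\begin{defn}
An \emph{$L_0$-map} on a Riemann surface with boundary is a $J$-holomorphic map $u=(t,v)$ on its interior with two properties. First, $v$ extends continuously to the boundary, with boundary values in $L_0$. Second, the areas of $u$ in the slabs $[t_0-1,t_0+1]\times Y$ are uniformly bounded.

A \emph{disc with corners} is an $L_0$-map on $\HH$ minus a finite set, with a positive puncture at $\infty$ asymptotic to a chord $a$. Its other punctures are negative, and are asymptotic to contractible orbits or to chords different from $a$.
\end{defn}

Let $u$ be a disc with corners. If $v^*d\lambda$ vanished identically, then $v$ would lie in one Reeb trajectory and be constant on each boundary arc. By (G2) this would force a negative puncture at $a$. So $v^*d\lambda\not\equiv0$. By the similarity principle, the $\xi$-component $\pi_\xi dv$ then has isolated zeros in the interior.

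Suppose that $v$ sends a boundary point to $o$, and let $\tau\in\HH$ be a coordinate centred there. The functions $\zeta_0$ and $i\zeta_l\zeta_{l'}$ for $1\le l,l'\le n$ are real on the boundary, so they extend by reflection. As $\zeta\not\equiv0$, the point is isolated among the boundary points sent to $o$. Hence there are finitely many such points. If the boundary stays on one sheet, then $u$ is smooth there by reflection. Otherwise we call the point a \emph{corner}. Reflection applied to $\zeta/\sqrt\tau$ then gives
\begin{equation}\label{eq:corner}
(\zeta,\zeta_0)=\big(e^{\pm i\pi/4}\sqrt\tau\,\eta(\tau),\ \eta_0(\tau)\big),
\end{equation}
with $\eta$ and $\eta_0$ holomorphic near $0$ and real on $\RR$.

This gives the Fredholm theory. Near a corner we use the maps of the form \eqref{eq:corner} with $(\eta,\eta_0)$ of class $W^{1,p}$, $p>2$, and real on $\RR$. The equation there is the linear equation $\bar\partial(\eta,\eta_0)=0$, with a smooth boundary condition. The frame $\sqrt\tau$ joins the two sheets by a rotation through $-\pi/2$ in each of $n$ directions, which adds $-n/2$ to the Maslov index. The position of the corner adds one parameter. So the expected dimension at a disc with $k_c$ corners is
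\begin{equation}\label{eq:cornerindex}
\ind(u)=\iota(a)-\sum\iota(b_l)-\sum|\gamma_l|+\mu(\partial u)+k_c\,(1-n/2),
\end{equation}
where $\mu$ is summed over the smooth boundary arcs.

\begin{prop}\label{prop:trans}
For $J$ in a Baire subset of $\mathcal J$ the following holds.
\begin{enumerate}
\item Every disc with corners has $\ind(u)\ge1$.
\item Let $u$ be a disc on a thin cobordism of width $\epsilon$, possibly with interior punctures. Suppose that its positive puncture is at a chord $a$ of $L_0$ which avoids $N_\epsilon$, and that its negative boundary punctures are at $c_S$ or at chords of $L_0$ other than $a$. Then $u$ is regular.
\end{enumerate}
\end{prop}

\begin{proof}
We adapt the proof of \cite[Proposition 3.13]{DR}. In both cases $\pi_\xi dv$ has isolated interior zeros, by the argument above. Let $\mathring a$ be the chord $a$ without its endpoints. It is disjoint from the boundary values of $v$ and from the negative asymptotics. The intersections of $u$ with the holomorphic strip $\RR\times\mathring a$ are isolated. We can therefore pick a point of $\mathring a\setminus\overline N$ outside the image of $v$.

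The preimage of a small flow box $O$ about this point lies far out in the positive end, where $u$ is embedded. Let $z$ be the flow time in $O$. Over the corresponding interval of $a$, the end is the graph of a function $\phi(t,z)$ which tends to $0$ as $t\to\infty$.

We claim that $v^{-1}(O)$ contains an open set of points $\tau$ with $\pi_\xi dv(\tau)\ne0$ and $v^{-1}(v(\tau))=\{\tau\}$. Away from $v^{-1}(a)$ this is an open condition. If the claim fails, Baire's theorem gives two disjoint open sets which $v$ embeds with the same image. The diffeomorphism between them is holomorphic, because $\pi_\xi dv$ is complex linear. It changes $t$ by a constant, because $v^*\lambda$ determines $dt$. The constant is non-zero, as the end is embedded. By unique continuation $\phi$ is then periodic in $t$, hence zero. This is impossible, and the claim follows.

Dragnev's argument \cite{Dr}, \cite[Lecture 8]{We} is local at such points. It shows that an element of the cokernel of the linearised operator, including variations of $J|_\xi$ supported in $O$, vanishes on an open set and hence everywhere. There are countably many moduli spaces, since $\epsilon$ is a power of $2$. By the Sard--Smale theorem, all these discs are regular for generic $J$. In case (1), translation of $t$ gives a non-zero tangent vector to the moduli space, so $\ind(u)\ge1$.
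\end{proof}

We fix such a $J$ from now on.

\section{Pseudo-holomorphic discs with boundary on a thin cobordism}

\subsection{Energy}
Let $\psi\colon\RR\to[0,1]$ be smooth, compactly supported, and equal to $1$ on $[-\epsilon,\epsilon]$. Put $\chi(t)=\exp(-\int_t^\infty\psi)$. The form $d(\chi\lambda)=\chi(\psi\,dt\wedge\lambda+d\lambda)$ is non-negative on complex lines. By (V2), on a thin cobordism of width $\epsilon$ we have $\chi\lambda=\chi(0)\,df$. For a disc with positive puncture at $a$, Stokes' theorem gives
\begin{equation}\label{eq:energy}
\int u^*d(\chi\lambda)+\chi(-\infty)\sum\ell(b_l)=\ell(a).
\end{equation}
The sum is over all negative punctures, including interior ones if there are any. Suitable choices of $\psi$ yield two estimates.
\begin{itemize}
\item[(E1)] $\sum\ell(b_l)\le e^{4\epsilon}\ell(a)$.
\item[(E2)] The area of $u$ in any slab $[t_0-1,t_0+1]\times Y$ is at most $e^5\ell(a)$.
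\end{itemize}

\subsection{Discs and paths inside the handle}
The next lemma is the counterpart of \cite[Section 5.4]{DR} for our model.

\begin{lem}\label{lem:small}
For small $\epsilon$, a thin cobordism with positive end $L^+_\epsilon$ bounds exactly one disc with positive puncture at $c_S$. This disc is regular and has index zero. On $V_\epsilon$ it has no negative puncture, and its boundary crosses $C_\epsilon$ once, positively. In the other two cases it is a strip from $c_S$ to $c_S$.
\end{lem}

\begin{proof}
By (E2) and monotonicity, such a disc $u$ cannot reach a fixed sphere about $o$ in $N$. So it stays over $N$, and all its punctures are at $c_S$.

Each component of $\zeta\circ u$ is holomorphic and decays at the punctures. By (V3) its boundary values lie in the lines $\RR(1+i\beta\circ u)$, none of which is $i\RR$. The Maslov index of this linear problem is found by joining the two limiting lines at each puncture by a clockwise rotation through less than $\pi$. At a negative puncture the boundary passes from the upper to the lower sheet, and the rotation avoids $i\RR$. At the positive puncture it passes the other way, and the rotation crosses $i\RR$ once. The Maslov index is thus $-1$. A Cauchy--Riemann operator on a line bundle over the disc with Maslov index $-1$ is bijective. Hence $\zeta\circ u=0$.

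Let $G$ be the generating function. Now $t+iz$ is a proper holomorphic function with boundary values on the boundary of $\{|z|\le(G+\partial_tG)(0,t)\}$. Its degree is one over this region and zero outside it, so it is the Riemann map. This proves uniqueness, and the Riemann map also gives existence. The linearised operator splits into $n$ copies of the bijective operator above and the operator of the Riemann map. The latter is onto, and its kernel consists of reparametrisations. So the disc is regular of index zero. On $V_\epsilon$ its boundary runs from the upper to the lower sheet.
\end{proof}

Consider a piece of the oriented boundary of a disc whose ends lie outside $\RR\times N_\epsilon$, and which contains no punctures other than negative ones at $c_S$. Let $w$ be its number of passages from the upper to the lower sheet, minus the number of opposite passages. On $V_\epsilon$ and $\RR\times L_\epsilon$, this is its intersection number with $C_\epsilon$ and $\RR\times S_\epsilon$, respectively.

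\begin{lem}\label{lem:passage}
If the piece lies over $N$, then its contribution to \eqref{eq:index}, including that of its punctures, is $w\,(1-n/2)$.
\end{lem}

\begin{proof}
The part of $V_\epsilon$ over $N$ is simply connected, and the phase is constant on $\Pi_\pm$. For $V_\epsilon$ and $\RR\times L_\epsilon$ it therefore suffices to consider one path in $L_\epsilon$ from the upper to the lower sheet. Take the path $\zeta=(\gamma,0,\dots,0)$ with $\operatorname{Re}\gamma>0$. The tangent plane along it is $\RR\gamma'\oplus\gamma\RR^{n-1}$. The argument of $\gamma$ goes from $\pi/4$ to $-\pi/4$. The argument of $\gamma'$ goes from $5\pi/4$, through $3\pi/2$ at the cusp, to $7\pi/4$. Hence $\mu=\frac12-\frac{n-1}2=1-\frac n2$.

In the other two cases the sheets over $N$ are disjoint and contractible. The boundary changes sheet only at a negative puncture at $c_S$, going from the upper to the lower one. Cap this puncture with the disc of Lemma \ref{lem:small} in the corresponding handle. That disc has index zero, so we are reduced to the first case.
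\end{proof}

\subsection{The index estimate}
Cut the boundary of a disc $u$ at its punctures at chords of $L_0$. Put $\nu(u)=\sum\max(0,-w)$, summed over the resulting pieces.

\begin{prop}\label{prop:index}
Let $E>0$ and let $\epsilon$ be sufficiently small. Let $u$ be a disc on a thin cobordism of width $\epsilon$, with positive puncture at a chord $a$ of $L_0$ with $\ell(a)\le E$. Then either $u$ is the trivial strip $\RR\times a$, or $u$ has no negative puncture at $a$ and
\[\ind(u)\ge1+(n-2)\,\nu(u).\]
\end{prop}

The proof takes up the rest of this section. We consider a sequence $u_j=(t_j,v_j)$ of such discs, with widths $\epsilon_j\to0$ and a fixed chord $a$, and we pass to subsequences freely. We parametrise $u_j$ by $\HH$, with the positive puncture at $\infty$. By (E1) and Lemma \ref{lem:chords}, each negative puncture is at $c_S$ or at a chord of $L_0$ of action at most $2E$.

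Let $\chi_j$ be defined by a function $\psi$ supported in $[-2\epsilon_j,2\epsilon_j]$, so that $\chi_j\to1$ uniformly. Let $\mm_j$ be the measure $u_j^*d(\chi_j\lambda)$ on $\HH$, plus an atom of mass $\chi_j(-\infty)\ell(b_l)$ at each negative puncture. By \eqref{eq:energy} its total mass is $\ell(a)$.

Write $B(p,r)=\{\tau\in\HH:|\tau-p|\le r\}$, and call this a \emph{half-disc} when $p\in\RR$. Let $H$ be a half-disc whose semicircle $\partial^+H$ does not end at a puncture. Stokes' theorem and (V2) give
\begin{equation}\label{eq:flux}
\mm_j(H)=\int_{\partial^+H}u_j^*(\chi_j\lambda)+O(\epsilon_j).
\end{equation}

\subsubsection{Local convergence}

\begin{lem}\label{lem:zero}
Let $u$ be an $L_0$-map with $v^*d\lambda=0$. If its domain is $\CC$ or $\HH$, then it is constant. If its domain is $\RR\times[0,1]$, then it is constant or a trivial strip over a chord, traversed in either direction.
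\end{lem}

\begin{proof}
The map $v$ lies in one Reeb trajectory. If $z$ denotes the time along it, then $F=t+iz$ is holomorphic. By (G2), $z$ is constant on each boundary component, so $F$ extends by reflection to an entire function. A non-constant entire function omits at most one value. It therefore has infinite area over $\{|t|\le1\}$. This settles the cases $\CC$ and $\HH$.

On the strip we get $F(\tau)=T\tau+K(e^{\pi\tau})$, with $T\in\RR$ and $K$ holomorphic on $\CC^*$. Suppose that $K$ is non-constant. If $T=0$, the area over $\{|t|\le1\}$ is infinite as before. If $T\ne0$, then $e^{\pi F/T}$ is a function of $e^{\pi\tau}$ with an essential singularity. By Picard's theorem that area is again infinite. So $K$ is constant.
\end{proof}

Derivatives need not be bounded near the double point, so we rescale by oscillation instead.

\begin{lem}\label{lem:local}
Let $\Omega$ be a connected open subset of $\CC$, of $\HH$, or of $\RR\times[0,1]$. Pull the maps $u_j$ back to an exhaustion of $\Omega$ by holomorphic embeddings that respect the boundary. Suppose that $\mm_j$ converges weakly on $\Omega$ to a measure without atoms. Then a subsequence of $v_j$ converges locally uniformly to the $Y$-component $v$ of an $L_0$-map $u$. After translations, $u_j\to u$ smoothly away from the boundary points in $v^{-1}(o)$.
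\end{lem}

\begin{proof}
For large $j$, a compact subset of $\Omega$ contains only punctures at $c_S$. The jumps of $v_j$ at these tend to zero. Fix $\delta>0$ such that the $3\delta$-ball about $o$ lies in $N$.

\emph{Step 1.} Assume first that each $p\in\Omega$ has a neighbourhood whose image under $v_j$ has diameter at most $\delta$ for large $j$. By the Arzel\`a--Ascoli argument, it suffices to show that the oscillation of $v_j$ near $p$ is as small as we like, when the neighbourhood is small and $j$ is large.

Suppose that $p$ is interior, or that these images stay a fixed distance from $o$. Then $du_j$ is bounded near $p$. Otherwise Hofer's rescaling \cite{Ho} would give a non-constant plane or half-plane. It would have $v^*d\lambda=0$, since $p$ is not an atom, contradicting Lemma \ref{lem:zero}. Elliptic regularity then gives smooth convergence. Once uniform convergence is known, this case also proves the last assertion of the lemma.

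It remains to treat a boundary point $p$ for which the images lie in $N$. The functions $h\circ v_j$ are harmonic and bounded, with boundary values $O(\epsilon_j)$. By the Poisson formula they are uniformly small near $p$.

For $\zeta\circ v_j$, fix $\eta>0$ and a half-disc $B(p,r)$ on which these maps have area at most $\eta^2$ for large $j$. The length-area inequality gives a semicircle, of radius between $r/2$ and $r$, whose image has length $O(\eta)$. Outside a ball of radius $O(\epsilon_j)$, the boundary values lie on the two planes $e^{\pm i\pi/4}\RR^n$. By monotonicity, every point inside the semicircle is mapped within distance $O(\eta)$ of the origin or of the image of the semicircle. The image of the enclosed half-disc is connected, so its diameter is $O(\eta)$.

\emph{Step 2.} We verify the assumption of Step 1. Let $r_j(p)$ be the supremum of the radii, up to a small fixed bound, of balls about $p$ whose image under $v_j$ has diameter at most $\delta$. This function is positive and $1$-Lipschitz. Suppose that $r_j(p)\to0$ along a subsequence. Hofer's lemma applied to $1/r_j$ gives $p_j\to p$ and $R_j\to\infty$ such that $R_jr_j(p_j)\to0$ and
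\[r_j\ge r_j(p_j)/2\quad\text{on}\quad B(p_j,R_jr_j(p_j)).\]
Rescale by $r_j(p_j)$ about $p_j$. The rescaled measures tend to zero, so Step 1 applies. We obtain an $L_0$-map on $\CC$ or on a half-plane with $v^*d\lambda=0$, whose image has diameter at least $\delta$. This contradicts Lemma \ref{lem:zero}.
\end{proof}

\subsubsection{Collars}
A \emph{collar of mass $T>0$} is a sequence of half-discs $H_j=B(p_j,r_j)$ such that $\mm_j(B(p_j,Rr_j))\to T$ for every fixed $R>0$.

\begin{lem}\label{lem:collar}
For a collar of mass $T$, a subsequence of the paths $v_j|_{\partial^+H_j}$ converges to a chord of $L_0$ of action $T$. Given two concentric collars of the same mass, the paths on all semicircles between them converge uniformly to one chord, along a subsequence.
\end{lem}

\begin{proof}
Use the coordinates $\tau=p_j+r_je^{\pi(\alpha+i\theta)}$, with $(\alpha,\theta)\in\RR\times[0,1]$. In these coordinates $\mm_j\to0$. By Lemmas \ref{lem:local} and \ref{lem:zero}, the limit is a constant or a trivial strip. Unless it is the constant $o$, the convergence is smooth. Then \eqref{eq:flux} shows that the limit is the strip over a chord of action $T$, traversed positively.

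Suppose that the limit is the constant $o$. By \eqref{eq:h},
\[\chi_j\lambda=d(\chi_jh)-h\chi_j'\,dt+\tfrac12\chi_j(x\cdot dy-y\cdot dx).\]
Integrate the pull-back over $\{\alpha\}\times[0,1]$ and average over $\alpha\in[0,1]$. Both $h$ and $\zeta$ tend to zero uniformly, so the first term tends to zero. So does the second, because $\chi_j'\,dt_j$ is bounded in $L^2$ by (E2). So does the third, because $d\zeta$ is bounded in $L^2$ by \eqref{eq:energy}. Now \eqref{eq:flux} gives $T=0$, a contradiction.

For the second statement, any sequence of intermediate half-discs is a collar of mass $T$. Hence all intermediate paths are uniformly close to the finite set of chords of action $T$. By connectedness they are close to a single one.
\end{proof}

\subsubsection{Induction on the mass}
Let $H_j$ be a collar converging to a chord $c$. Define
\[I(H_j)=\iota(c)-\sum\iota(b_l)+\mu(u_j|_{H_j\cap\RR}),\]
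summing over the punctures in $H_j$. Define $\nu(H_j)$ as before, using the diameter $H_j\cap\RR$ in place of the whole boundary.

\begin{lem}\label{lem:induction}
Let $H_j$ be a collar of mass $T$ converging to $c$. Along a subsequence one of the following holds.
\begin{itemize}
\item[(a)] $H_j$ contains a puncture of action $T$. It is then the only puncture in $H_j$, it is at $c$, and $v_j(H_j)$ converges to $c$. Moreover $I(H_j)\to0$ and $\nu(H_j)=0$.
\item[(b)] $H_j$ contains no such puncture, and $I(H_j)-(n-2)\nu(H_j)\ge1-o(1)$.
\end{itemize}
\end{lem}

\begin{proof}
Write $H_j=B(p_j,r_j)$. Suppose that $H_j$ contains a puncture $p'_j$ of action $T$. By the definition of a collar, $|p'_j-p_j|=o(r_j)$. Every sequence of half-discs about $p_j'$ of radius at most $2r_j$ is then a collar of mass $T$. So (a) follows from Lemma \ref{lem:collar}.

Otherwise we argue by induction on $T$, which lies in a finite set. Choose $\hbar>0$ such that any two distinct numbers among $0$ and the actions at most $2E$ of chords of $L_0$ differ by more than $2\hbar$.

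\emph{Rescaling.} For large $j$, all atoms of $\mm_j$ in $H_j$ have mass less than $T-\hbar$. So the radii of the half-discs in $H_j$ of mass at least $T-\hbar$ have a positive infimum. Choose such a half-disc with radius less than twice the infimum. By the definition of a collar, both its radius and its distance from $p_j$ are $o(r_j)$. We may therefore recentre $H_j$ at its centre. By Lemma \ref{lem:collar} this changes $I(H_j)$ by $o(1)$ and does not change $\nu(H_j)$.

Apply a real affine change of coordinates which makes the chosen half-disc $B(0,1)$. Then the $H_j$ exhaust $\HH$. We may assume that $\mm_j$ converges weakly to a measure $\mm$ on $\HH$, of total mass $T'\in[T-\hbar,T]$. If $R_j\to\infty$ slowly enough, then $B(0,R_j)$ is a collar of mass $T'$. Hence $T'$ is the action of a chord, and so $T'=T$. By Lemma \ref{lem:collar}, $v_j$ is close to $c$ on $H_j\setminus B(0,R_j)$.

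\emph{The atoms.} Let $p\in\RR$ be an atom of $\mm$. Its mass is at most $T-\hbar$, since otherwise $B(p,1/4)$ would contradict our choice of radius. Half-discs $H^p_j$ about $p$ with slowly shrinking radii form a collar of mass $\mm(\{p\})$. So this mass is the action of a chord, and there are finitely many boundary atoms.

At an interior atom the derivatives of $u_j$ are unbounded, so a plane bubbles off. The mass of the atom is therefore at least the minimal period of an orbit. So there are finitely many interior atoms too, and there are none in a contactisation.

\emph{The limit.} Lemma \ref{lem:local} gives a limit $u=(t,v)$ on the complement of the atoms. Take any sequence of half-discs shrinking to a boundary atom $p$. For a sufficiently sparse subsequence of the $u_j$, it is a collar of mass $\mm(\{p\})$ on whose semicircles $v_j$ approximates $v$. By Lemma \ref{lem:collar} and connectedness, $v$ converges at $p$ to a single chord $c_p$, of action less than $T$. In particular $v$ stays away from $o$ near $p$. The standard asymptotics apply, and $p$ is a negative puncture at $c_p$. We choose the radii of $H_j^p$ to shrink so slowly that this collar converges to $c_p$.

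In the same way, $\infty$ is a positive puncture at $c$. An interior atom is a negative puncture at an orbit $\gamma$, by Stokes' theorem. This orbit is contractible, since small loops about the atom bound discs under $v_j$. Thus $u$ is a disc with corners, and $\ind(u)\ge1$ by Proposition \ref{prop:trans}.

\emph{Comparing indices.} Let $k_+$ be the number of corners of $u$ at which the boundary passes from the upper to the lower sheet, and $k_-$ the number of other corners. Remove from the diameter of $H_j$ the diameters of the $H^p_j$, as well as small intervals around the finitely many boundary points in $v^{-1}(o)$. On what remains, $v_j$ takes values in $L_0\setminus N_{\epsilon_j}$ and is uniformly close to $v$. This part contributes $\mu(\partial u)+o(1)$ to $I(H_j)$. By Lemma \ref{lem:passage}, the small intervals contribute $(k_+-k_-)(1-n/2)$. Comparing with \eqref{eq:cornerindex}, we get
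\[I(H_j)=\ind(u)+\sum_\gamma|\gamma|+(n-2)k_-+\sum_pI(H_j^p)+o(1).\]
The function $\max(0,-w)$ is subadditive, so
\[\nu(H_j)\le k_-+\sum_p\nu(H^p_j).\]
Each $H^p_j$ has mass less than $T$. By induction, $I(H^p_j)-(n-2)\nu(H^p_j)\ge-o(1)$. Since $n\ge2$, $|\gamma|\ge0$ and $\ind(u)\ge1$, this proves (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:index}]
Suppose that the $u_j$ are counterexamples. Choose half-discs $H_j$ about $0$ so large that they contain all negative punctures and form a collar of mass $\ell(a)$, and that $v_j$ is within $1/j$ of $a$ outside them. Then $\ind(u_j)=I(H_j)+o(1)$ and $\nu(u_j)=\nu(H_j)$. Apply Lemma \ref{lem:induction}.

In case (a), the boundary of $u_j$ lies in $\RR\times(L_0\setminus N_{\epsilon_j})$ and its only negative puncture is at $a$. Then $\int v_j^*d\lambda=0$, so $u_j$ is the trivial strip. In case (b), there is no negative puncture at $a$, and the inequality holds for large $j$ because both sides are integers. Either way we have a contradiction.
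\end{proof}

\section{Proofs of the surgery formulas}

\subsection{Proof of Theorem \ref{thm:main}}
Take $L_0$ from Proposition \ref{prop:normal} and $J$ from Proposition \ref{prop:trans}. Given $E$, choose $\epsilon_E$ so that Lemmas \ref{lem:chords} and \ref{lem:small} and Proposition \ref{prop:index} hold for $\epsilon\le\epsilon_E$. Require also that $e^{4\epsilon_E}\le2$, and that $(e^{4\epsilon_E}-1)E$ is less than every period.

We first check that $J$ is regular for all discs on thin cobordisms of width $\epsilon\le\epsilon_E$ whose positive puncture has action at most $E$, interior punctures being allowed. A positive puncture at $c_S$ is covered by Lemma \ref{lem:small} and (E1). A disc with a positive and a negative puncture at the same chord of $L_0$ has no interior puncture, by (E1). By Proposition \ref{prop:index} it is a trivial strip, which is regular. All other discs are covered by Proposition \ref{prop:trans}(2). Thus the differentials and the DGA morphism $\Psi$ are defined by $J$ up to action $E$.

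By Proposition \ref{prop:index}, the only disc of index zero on $V_\epsilon$ with positive puncture at a chord $a\ne c_S$ of action at most $E$ is the trivial strip. It misses $C_\epsilon$, so $\Psi(a)=a$. Lemma \ref{lem:small} gives $\Psi(c_S)=s$. It follows that
\[\partial_Sa=\partial_S\Psi(a)=\Psi(\partial a)\in\A^E(L_\epsilon;S_\epsilon).\]
This proves (1) and (2). If $n\ge3$, Proposition \ref{prop:index} shows that a disc of index one on $\RR\times L_\epsilon$ has $\nu=0$, which is (3).

In a contactisation, the chords of all $L_\epsilon$ and $L^+_\epsilon$ have uniformly bounded action. A single $E$ then covers the whole algebras. \qed

\subsection{Proof of Theorem \ref{thm:limit}}
Let $\epsilon\le\epsilon_E$. By Proposition \ref{prop:index} and Lemma \ref{lem:small}, the map $\Phi_{U_\epsilon}$ fixes $c_S$ and every chord of $L_0$ of action at most $E$. Hence the DGA $\A^E(L^+_\epsilon)$ is independent of $\epsilon\le\epsilon_E$. With Theorem \ref{thm:main}, this proves the first assertion.

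Chords of $L^+_\epsilon$ of large action may be degenerate, and $J$ need not be regular for them. Choose $E(\epsilon)\to\infty$ with $\epsilon\le\epsilon_{E(\epsilon)}$. Perturb the Legendrians, the concordances and the almost complex structures to make them generic. By the regularity shown above, we can take the perturbations so small that no count up to action $E(\epsilon)$ changes. We may also assume that $\Phi_{U_\epsilon}$ increases action by a factor of at most $e^{5\epsilon}$. We obtain a sequence of DGA morphisms
\begin{equation}\label{eq:system}
\A(L^+_\epsilon)\to\A(L^+_{\epsilon/2})\to\A(L^+_{\epsilon/4})\to\cdots.
\end{equation}

Each of them is a homotopy equivalence. Indeed, running the interpolation \eqref{eq:U} backwards and slowly gives a concordance which also satisfies \eqref{eq:emb}. So do both of its concatenations with $U_\epsilon$. The conditions \eqref{eq:emb} are convex. Linear interpolation of the generating functions therefore joins each concatenation to a trivial cylinder by a compactly supported Hamiltonian isotopy. The results recalled in Section \ref{sec:standard} now give a homotopy inverse.

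Homology commutes with direct limits, so $\A(L^+_\epsilon)$ maps quasi-isomorphically to the direct limit of \eqref{eq:system}. Along the whole sequence, the action of an element grows by a factor of at most $e^{10\epsilon}$. Every element thus eventually lies in a subalgebra $\A^E$ on which all later maps are the identity. The direct limit is therefore the union of these subalgebras. By Theorem \ref{thm:main}, this union is $(\ZZ_2\langle\Q(L_0)\cup\{s\}\rangle,\partial_S)$. Finally, $L^+_\epsilon$ is Legendrian isotopic to $L_S$, so their algebras are homotopy equivalent \cite[Theorem 3.5]{DR}. \qed

\end{document}
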